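\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\subjclass[2020]{Primary 11N64; Secondary 11A25, 11N36}
\renewcommand\phi\varphi
\newcommand\eps{\varepsilon}
\newcommand\Li{\mathrm{Li}}
\newcommand\lcm{\mathrm{lcm}}
\newcommand\Pp{\mathcal{P}}
\newcommand\E{\mathcal{E}}
\newcommand\dd{\mathbf{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Carmichael's function in residue classes]{The range of uniformity for Carmichael's lambda function in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be Carmichael's function. Pollack showed that the values $\lambda(n)$, $n\le x$, that are coprime to $q$ are equidistributed among the coprime classes mod $q$, uniformly for odd $q\le\log\log\log x$. We determine the exact range in which this is true; it ends at $q=\exp((\log x)^{(\kappa+o(1))/\log\log\log x})$, where $\kappa=0.7413\ldots$. For odd moduli without too many small prime factors, including all odd primes, we prove equidistribution up to $x^{(1-\eps)\log\log\log x/\log\log x}$, which is the conjectured limit. We also obtain an essentially optimal error term.
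\end{abstract}
\maketitle

\section{Introduction}
An integer-valued arithmetic function is \textsf{weakly uniformly distributed} (\textsf{WUD}) modulo $q$ if its values are coprime to $q$ infinitely often, and those values fall equally often into each coprime class. Narkiewicz \cite{Nar} proved that Euler's function $\phi$ is WUD mod $q$ exactly when $\gcd(q,6)=1$; the bias modulo $3$ was computed by Dence and Pomerance \cite{DP}. Lebowitz-Lockard, Pollack, and Singha Roy \cite{LPS} allowed a prime modulus to grow like a power of $\log x$, where $x$ bounds the inputs, and they asked for the true range of uniformity. Composite moduli of the same size were treated by Pollack and Singha Roy \cite{PSR1,PSR2}.

We take up this question for Carmichael's function $\lambda(n)$, the exponent of the unit group mod $n$. Since $\lambda(n)$ is even for $n\ge3$, only odd $q$ are of interest. For $\gcd(a,q)=1$, put
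\[ N(a)=\#\{n\le x:\lambda(n)\equiv a \bmod q\},\qquad N=\#\{n\le x:\gcd(\lambda(n),q)=1\}. \]
Pollack \cite[Theorems 1.1 and 1.2]{Pol} proved that
\begin{equation}\label{eq:wud}
N(a)\sim N/\phi(q),\qquad\text{as $x\to\infty$},
\end{equation}
uniformly for odd $q\le\log_3x$, and also uniformly for $q\le(\log x)^A$ with $\gcd(q,6)=1$. (We write $\log_k$ for the $k$th iterate of the logarithm.) We know of no later improvement. Our first theorem gives the exact range for odd moduli. With $\gamma$ denoting Euler's constant, let
\[ \kappa=2\mathrm{e}^{-\gamma}\prod_{\ell>2\text{ prime}}\Big(1-\frac1{(\ell-1)^2}\Big)=0.7413\ldots. \]

\begin{thm}\label{thm:exact}
Let $Q=Q(x)\ge100$. The relation \eqref{eq:wud} holds uniformly for all odd $q\le Q$ and all coprime classes $a\bmod q$ if and only if
\begin{equation}\label{eq:cond}
\kappa\frac{\log_2x}{\log_2Q}-\log_3x\to\infty .
\end{equation}
\end{thm}

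The moduli at which \eqref{eq:wud} first fails are divisible by many small primes. For other moduli one can go much further. Put
\[ \alpha=\alpha(q)=\prod_{\ell\mid q}\Big(1-\frac1{\ell-1}\Big),\qquad L=L(x)=x^{\log_3x/\log_2x}, \]
the product being over primes. For odd $q$ we have $\alpha\asymp\phi(q)/q$.

\begin{thm}\label{thm:large}
Fix $\eps>0$. Let $q$ be odd with $3\le q\le L^{1-\eps}$, and put $u=\log x/\log q$. The following hold uniformly in $q$ and in coprime classes $a\bmod q$.
\begin{enumerate}
\item[(a)] If $u^{\alpha}/\log u\to\infty$, then \eqref{eq:wud} holds.
\item[(b)] In all cases,
\[ N(a)=\frac{N}{\phi(q)}+O\Big(\frac{x}{\phi(q)\,u^{1-\eps}}\Big). \]
\end{enumerate}
\end{thm}

Part (a) covers all odd $q\le L^{1-\eps}$ with $\phi(q)/q$ bounded away from $0$. This range should be best possible, for a reason pointed out in \cite{LPS} in the case of $\phi$. Indeed, under a standard conjecture on smooth shifted primes (Hypothesis U of \cite{Pol2}), Theorem 1.1 of \cite{Pol2} gives $x/L^{1+o(1)}$ integers $n\le x$ with $\lambda(n)\le x^{1/\log_2x}=L^{o(1)}$. One of these values is then assumed $x/L^{1+o(1)}$ times, and \eqref{eq:wud} fails for every prime $q\ge L^{1+\eps}$.

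Throughout the range of Theorem \ref{thm:exact} we have $u=(\log x)^{1-o(1)}$, so that (b) gives an error $O(x/\phi(q)(\log x)^{1-\eps})$. We will see in \S\ref{sec:exact} that the exponent $1$ cannot be increased. For comparison, the exponent obtained for $\phi$ in \cite[Theorem 1.3]{PSR2}, for $q\le(\log x)^A$ coprime to $6$, is $1-\alpha/3$. The gain comes from the failure of $\lambda$ to be multiplicative.

The remaining dependence on the size of $q$ can be removed using the \textsf{quasi-Riemann hypothesis} (QRH). This asserts that for some $c_0\in(0,\frac12]$, no Dirichlet $L$-function vanishes in $\Re s>1-c_0$. A proof of QRH, with $c_0=\frac18$, is given in a recent preprint of OpenAI \cite{OAI}. We keep QRH as an explicit hypothesis, and we use it only for the next result.

\begin{thm}[assuming QRH]\label{thm:qrh}
Both parts of Theorem \ref{thm:large} hold with $u$ replaced by $\log x$.
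\end{thm}

The resulting condition $(\log x)^\alpha/\log_2x\to\infty$ is close to necessary for each individual modulus. We do not classify the moduli in the window between that condition and the following one.

\begin{prop}\label{prop:fail}
Fix $\eps>0$. If $q\le L^{1-\eps}$ is odd and $(\log x)^\alpha\le(\log_2x)^{1-\eps}$, then $\max_a\phi(q)N(a)/N\to\infty$ as $x\to\infty$.
\end{prop}

We now describe the proofs. As in \cite{PSR1,Pol}, equidistribution comes from mixing among the large prime factors $P$ of $n$. From \cite{Pol} we also take the device of sorting these primes by the smooth part of $P-1$, which makes the least common multiple tractable. There are two main new points.

First, for large $q$ the integers with no prime factor above $q$ far outnumber $x/q$, so they must be counted in each class separately. In \S\ref{sec:smooth} we do this by varying the primes that divide $\phi(n)$ exactly once. This is where $L$ appears.

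Second, we find cancellation in the sum over the smooth parts themselves (Lemma \ref{lem:mix}). When $3\mid q$, every relevant $P-1$ is $1$ mod $3$, so the product of these numbers does not mix mod $3$. But $\lambda$ retains only the largest of their $2$-parts, and the discarded power of $2$ does mix. Applied to many small primes at once, the same idea yields the error term in Theorem \ref{thm:large}(b).

Theorems \ref{thm:large} and \ref{thm:qrh} are proved in \S\ref{sec:large}, after some upper bounds in \S\ref{sec:interlude}. Theorem \ref{thm:exact} and Proposition \ref{prop:fail} are proved in \S\ref{sec:exact}.

\subsection*{Notation and conventions}
The letters $\ell,p,P$ denote primes, and $(a,b)$ is a greatest common divisor. Throughout, $x$ is large, $q\le x$ is odd, $(a,q)=1$, and
\[ \xi=\log_2x,\qquad y_0=\exp(\exp\sqrt\xi). \]
Implied constants may depend on parameters declared fixed. We write $P^+(n)$ for the largest prime factor of $n$, and call $n$ \textsf{$z$-smooth} if $P^+(n)\le z$ and \textsf{$z$-rough} if all its prime factors exceed $z$. The largest $z$-smooth divisor of $n$ is $s_z(n)$, and $\omega_z(n)$ counts the distinct primes $p>z$ dividing $n$. We put $\phi_2(q)=\alpha(q)\phi(q)$; this is the number of $b\bmod q$ with $(b(b-1),q)=1$. For an interval $I$, let $\Li(I)=\int_I\mathrm{d}t/\log t$.

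Call $n$ \textsf{admissible} if $(\lambda(n),q)=1$, or equivalently $(\phi(n),q)=1$. Divisors of admissible numbers are admissible. The set of admissible primes is $\Pp$.

\section{Preliminaries}
We use the following standard bounds freely. For $k\le x$ we have $k/\phi(k)\ll\xi$, $\omega(k)\le\log x$, and $\tau(k)\le L^{o(1)}$. Also $\alpha\gg1/\log_2(3q)\gg1/\xi$. By Brun--Titchmarsh,
\begin{equation}\label{eq:BT}
\sum_{p\le x,\ p\equiv1\bmod k}\frac1p\ll\frac{\xi}{\phi(k)}\qquad(k\ge1).
\end{equation}

We use the fundamental lemma of the sieve in the following form \cite[Theorem 19.1]{Kou}. Given a set of sifting primes up to $z$, and $s\ge2$, there are weights $\beta^\pm_e$ with $|\beta_e^\pm|\le\beta_1^\pm=1$, supported on squarefree products $e\le z^s$ of sifting primes, such that $\sum_{e\mid n}\beta^\pm_e$ are upper and lower bounds for the indicator function of the $n$ free of sifting primes. Moreover,
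\[ \sum_e\beta_e^\pm\mathfrak g(e)=(1+O(s^{-s/2}))\prod_{\ell\text{ sifting}}(1-\mathfrak g(\ell)) \]
for each multiplicative $\mathfrak g$ with $0\le\mathfrak g(\ell)\le\min\{2/3,4/\ell\}$. We call $z^s$ the \textsf{level}.

Our first lemma is a Hal\'asz--Montgomery inequality of a familiar kind; compare \cite[\S3.4]{MT}.

\begin{lem}\label{lem:LS}
Let $\mathcal X$ be a set of characters to moduli at most $Q$, induced by distinct primitive characters. Let $z\ge4$ and $X\ge z^2Q^4$. If $(a_n)$ is supported on $z$-rough $n\in(X,3X]$, then
\[ \sum_{\chi\in\mathcal X}\Big|\sum_na_n\chi(n)\Big|^2\ll\frac X{\log z}\sum_n|a_n|^2. \]
\end{lem}
\begin{proof}
Let $\nu(n)=\sum_{e\mid n}\beta_e^+$, sifting all primes up to $z^{1/2}$ at level $z$. The sum $\sum_{X<n\le3X}\nu(n)\chi(n)\overline{\chi'}(n)$ is $O(X/\log z)$ if $\chi=\chi'$ and is $O(zQ^2)$ otherwise. Since $\#\mathcal X\le Q^2$, the matrix with these entries has norm $O(X/\log z)$. Now apply duality.
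\end{proof}

Next we describe the joint distribution of $P\bmod q$ and $s_w(P-1)$, for $w\ge2$. For $w$-smooth $d$ coprime to $q$, put
\[ g(d)=\frac1d\prod_{\ell\le w,\ \ell\nmid qd}\Big(1-\frac1{\ell-1}\Big). \]
Sums involving $g$ run over these $d$. The function $g$ is a probability distribution. Under it, the valuations $v_\ell(d)$, for $\ell\le w$ with $\ell\nmid q$, are independent, and $v_\ell(d)\ge k$ has probability $1/\phi(\ell^k)$.

If $\chi\bmod q$ is induced by the primitive character $\chi^*\bmod f$, then M\"obius inversion gives $\sum_{b\bmod f,\,(b,f)=1}\chi^*(b-1)=\mu(f)\chi(-1)$. So the mean of $\chi(b-1)$ over the $b\bmod q$ with $(b(b-1),q)=1$ is
\[ \rho(\chi)=\mu(f)\chi(-1)\prod_{\ell\mid f}(\ell-2)^{-1}\ll f^{-1/2}, \]
as in \cite[\S4]{PSR2}. There are $\prod_{\ell\mid f}(\ell-2)$ primitive characters to a squarefree modulus $f$, so
\begin{equation}\label{eq:rho}
\sum_{\chi\bmod q}|\rho(\chi)|^3=\prod_{\ell\mid q}(1+(\ell-2)^{-2})\ll1 .
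\end{equation}
For an interval $I$, set
\[ F_I(\chi,d)=\frac1{\alpha\Li(I)}\sum_{P\in I,\ s_w(P-1)=d}\chi(P-1). \]

\begin{lem}\label{lem:shift}
Fix $A\ge1$ and $0<\eps<\frac14$. Let $y_0\le X\le x$ and $2\le w\le(\log X)^A$, and let $I\subset(X,2X]$ have length at least $X/(\log X)^A$. Let $\chi\bmod q$ have conductor $f$.
\begin{enumerate}
\item[(i)] If $f\le(\log X)^A$, then $\sum_d|F_I(\chi,d)-\rho(\chi)g(d)|\ll(\log X)^{-A}$.
\item[(ii)] If $X\ge q^{1+\eps}$, then $\sum_d|F_I(\chi,d)|\ll f^{-c}$, for some $c=c(A,\eps)\in(0,\frac12]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $(k,f)=1$ put
\[ G(k)=\sum_{P\in I,\ k\mid P-1}\chi^*(P-1),\qquad G_0(k)=\frac{\mu(f)\chi(-1)\Li(I)}{\phi(kf)}. \]
Let $q'=q\prod_{\ell\le w}\ell$. By inclusion--exclusion, $\alpha\Li(I)F_I(\chi,d)=\sum_{e\mid q',\,(e,f)=1}\mu(e)G(de)$. The same sum with $G_0$ in place of $G$ equals $\alpha\Li(I)\rho(\chi)g(d)$. Since $\xi\le(\log_2X)^2$, the sum in (i) is therefore
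\begin{equation}\label{eq:Gsum}
\ll\frac{(\log X)^{A+2}}X\sum_k\tau(k)|G(k)-G_0(k)|,
\end{equation}
where $k$ is coprime to $f$ and composed of primes dividing $q'$.

Trivially $G(k),G_0(k)\ll X/\phi(k)$. So for $0<\sigma\le\frac12$, the terms $k>X^{\eps/10}$ contribute to the sum on $k$ at most
\begin{equation}\label{eq:tail}
X^{1-\sigma\eps/10}\exp\Big(O\Big(\sum_{\ell\mid q'}\ell^{\sigma-1}\Big)\Big).
\end{equation}
For (i), take $\sigma=1/\xi$. As $\omega(q')\le2(\log x)^A$, the sum on $\ell$ is $O(\log\xi)$, and \eqref{eq:tail} is $O(X\exp(-\sqrt{\log X}))$. For $k\le X^{\eps/10}$, split $G(k)$ into classes mod $kf$. Cauchy--Schwarz and the Bombieri--Vinogradov theorem show that these $k$ contribute $O(X(\log X)^{-A'})$ for any fixed $A'$. This proves (i).

For (ii), take $\sigma=1/2A$. Now $\omega(q')\le2(\log X)^A$, the sum on $\ell$ is $O(\sqrt{\log X})$, and \eqref{eq:tail} saves a fixed power of $X$. For $k\le X^{\eps/10}$ we use the classical expansion in Jacobi sums. The sum $\sum_{b\bmod f}\chi^*(b-1)\bar\psi(b)$ has modulus at most $\sqrt f$ for every $\psi\bmod f$: up to sign, it is a product of two Gauss sums mod $f$ divided by the Gauss sum of $\overline{\chi^*}$. Hence
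\[ |G(k)|\le\frac{\sqrt f}{\phi(kf)}\sum_{\psi\bmod kf}\Big|\sum_{P\in I}\psi(P)\Big|. \]
Vaughan's mean value theorem \cite[Theorem 2]{Vau} gives
\[ \sum_{\psi\bmod r}\max_{X'\le X}\Big|\sum_{n\le X'}\Lambda(n)\psi(n)\Big|\ll(X+X^{3/4}r^{5/8}+X^{1/2}r)(\log Xr)^4. \]
Since $f\le X^{1-\eps/2}$, partial summation yields
\[ G(k)\ll\frac{X(\log X)^5}k\Big(f^{-1/2}+\frac{k^{5/8}f^{1/8}}{X^{1/4}}+\frac{kf^{1/2}}{X^{1/2}}\Big)\ll\frac{X(\log X)^5}{kf^{\eps/10}}, \]
and $G_0(k)$ obeys the same bound. Thus \eqref{eq:Gsum} is at most $f^{-2c}(\log X)^{O(1)}$ for some small $c>0$. This proves (ii) when $f$ exceeds a suitable power of $\log X$. For smaller $f$, use (i) with a larger $A$.
\end{proof}

From now on we write
\[ H=\exp\Big(\sum_{p\le x,\ p\in\Pp}\frac1p\Big),\qquad M=\frac{\alpha xH}{\log x},\qquad U=\frac{\log x}{\log y}, \]
where $y\in[y_0,x]$ is a parameter. The reciprocal sum of the admissible $n\le x$ is $O(H)$. Lemma \ref{lem:shift}(i), for the principal character, shows that $\Pp$ has $\alpha\Li(I)(1+O(1/\log X))$ elements in $I$. Consequently,
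\begin{equation}\label{eq:mass}
\sum_{y<p\le x,\ p\in\Pp}\frac1p=\alpha\log U+O(1).
\end{equation}

\begin{lem}\label{lem:count}
We have $N\gg M$. Also, uniformly for $0<t\le1$,
\[ \sum_{\substack{m\text{ admissible}\\ mP^+(m)\le x}}\frac{t^{\omega_y(m)}}{m\log(x/m)}\ll\frac{H}{\log x}U^{-(1-t)\alpha}. \]
\end{lem}
\begin{proof}
The squarefree products $m$ of admissible primes up to $x^{1/10}$ have reciprocal sum $\asymp H$. With weight $1/m$, the mean of $\log m$ is at most $(\frac1{10}+o(1))\log x$, so those $m\le x^{1/3}$ carry at least half of this sum. Multiplying them by admissible primes in $(x/2m,x/m]$ gives $N\gg M$.

Let $h(m)=t^{\omega_y(m)}$ for admissible $m$, and $h(m)=0$ otherwise. If $P^+(m)=p$ and $mp\le x$, then
\[ \frac{\log x}{\log(x/m)}\le1+\frac{\log m}{\log p}\ll m^{1/(3\log p)}. \]
By an Euler product, the sum of $h(m)m^{-1+1/(3\log p)}$ over $m$ with $P^+(m)=p$ is $\ll\frac{h(p)}p\prod_{\ell<p}(1+h(\ell)/\ell)$. Summing on $p$ telescopes. Including $m=1$, we get $O(\prod_{\ell\le x}(1+h(\ell)/\ell))$, and \eqref{eq:mass} finishes the proof.
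\end{proof}

\section{Smooth inputs}\label{sec:smooth}
The number of $L^\theta$-smooth $n\le x$ is $x(\log x)^{-1/\theta+o(1)}$. We show that no class receives much more than its share of the corresponding values $\lambda(n)$.

\begin{prop}\label{prop:smooth}
Fix $0<\theta<1$, and let $Y=L^\theta$. Uniformly for $q\le Y$ and $(a,q)=1$,
\[ \#\{n\le x:P^+(n)\le Y,\ \lambda(n)\equiv a\bmod q\}\le\frac xq(\log x)^{-1/\theta+o(1)}. \]
\end{prop}

Fix $\eta$ with $0<\eta<(1-\theta)/6$. It suffices to prove the bound with $(1-3\eta)/\theta$ in place of $1/\theta$.

\subsection{Weights and first reductions}
We will use Rankin's trick, in the spirit of the work on smooth totients in \cite{BFPS}. Given $z\ge2$ and $0<\delta\le\frac14$, let $W(k)=s_z(k)^\delta$, a completely multiplicative function. For $\ell\le z$, convexity gives $\ell^\delta-1\le z^\delta\log\ell/\log z$, so that $\sum_{\ell\le z}(\ell^\delta-1)/\ell\ll z^\delta$. It follows that for $X\ge2$,
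\begin{equation}\label{eq:W}
\sum_{P^+(k)\le X}\frac{W(k)}k\le(\log X)\exp(O(z^\delta)),\qquad
\sum_{m\le x}\frac{W(\phi(m))}m\le\exp\big(\xi\exp(O(z^\delta))\big).
\end{equation}
For the second bound, note that $W_1=\mu*W\ge0$, and so by \eqref{eq:BT},
\[ \sum_{p\le x}\frac{W(p-1)}p\ll\xi\sum_k\frac{W_1(k)}{\phi(k)}\le\xi\exp(O(z^\delta)). \]
Taking $X=z=Y$ and $Y^\delta=\xi^{1-\eta}$ in the first bound gives
\begin{equation}\label{eq:rankin}
\sum_{m>x^{1-2\eta},\ P^+(m)\le Y}\frac1m\le(\log x)^{1-(1-3\eta)/\theta+o(1)}.
\end{equation}

Put $z_1=(\log x)^{1+\eta}$. Call a prime $\ell>z_1$ \textsf{isolated} (for $n$) if $\ell\parallel\phi(n)$ and $\ell\mid p-1$ for some $p\parallel n$. Let $E(n)$ be the largest divisor of $\phi(n)$ composed of non-isolated primes exceeding $z_1$.

\begin{lem}\label{lem:repeat}
For some $c'=c'(\eta)>0$, all but $O(x^{1-c'})$ integers $n\le x$ have $E(n)\le x^\eta$.
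\end{lem}
\begin{proof}
Write $n=n_1n_2$, where $n_1$ is the product of the $p\parallel n$. Let $E_1(k)$ be the $z_1$-rough part of $\phi(k)/\prod_{\ell\mid\phi(k)}\ell$. Comparing valuations gives $E(n)\le E_1(n_1)^2n_2^2$. The squarefull number $n_2$ is at most $x^{\eta/4}$, with $O(x^{1-\eta/8})$ exceptions. So by Rankin's trick, it suffices to show that
\[ \sum_jA_j\le(\log x)^{O(1)},\quad\text{where}\quad A_j=\sum_{\substack{k\le x\text{ squarefree}\\ \omega(k)=j}}\frac{E_1(k)^{\eta/2}}k. \]
If $p\nmid k$, then $E_1(kp)\le eE_1(k)$ for a $z_1$-rough divisor $e$ of $p-1$ having the property that each $\ell\mid e$ satisfies $\ell\mid\phi(k)$ or $\ell^2\mid e$. Summing over all $z_1$-rough $e$ with this property,
\[ \sum_e\frac{e^{\eta/2}}{\phi(e)}\le\prod_{\ell\mid\phi(k),\ \ell>z_1}(1+O(\ell^{\eta/2-1}))\prod_\ell(1+O(\ell^{\eta-2}))\ll1, \]
since $z_1^{1-\eta/2}\ge\log x$. Now \eqref{eq:BT} gives $jA_j\ll\xi A_{j-1}$, and so $\sum_jA_j\le\exp(O(\xi))$.
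\end{proof}

We may thus assume that $n>x^{1-\eta}$ and $E(n)\le x^\eta$. List the isolated primes as $\ell_1>\ell_2>\cdots$; all are less than $Y$. For $z\ge z_1$, we have
\begin{equation}\label{eq:mostly}
s_z(\phi(n))\ge x^{1-3\eta}\quad\text{if the isolated primes above $z$ have product $x^{o(1)}$.}
\end{equation}
Let $h$ be the least integer $h\ge10$ for which at least $2h$ isolated primes exceed $Y^{10/h}$, with $h=\infty$ if there is none. Clearly $h\ge11$. Put
\[ h_0=\lfloor\exp(\xi^{1-\eta/2})\rfloor,\qquad h'=\min\{h-1,h_0\}. \]
For $10\le i\le h'$, fewer than $2i$ isolated primes exceed $Y^{10/i}$. Hence
\begin{equation}\label{eq:top}
\prod_{i:\ \ell_i>Y^{10/h'}}\ell_i\le Y^{O(\log h_0)}=x^{o(1)}.
\end{equation}

Our basic observation is as follows. Suppose that $n=mp_1\cdots p_k$ with each $p_i\parallel n$, and that $p_i-1=c_ir_i$, where $r_i$ is a product of isolated primes. Then
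\begin{equation}\label{eq:basic}
\lambda(n)=\lcm[\lambda(m),c_1,\dots,c_k]\,r_1\cdots r_k .
\end{equation}
So when $\lambda(n)\equiv a\bmod q$, the numbers $m,c_1,\dots,c_k$ determine $r_1\cdots r_k\bmod q$.

\subsection{The case $h>h_0$}
In this subsection $\delta$ is always defined by $z^\delta=\xi^{1-\eta}$. Suppose first that the product of all the isolated primes is at most $Y$. Take $z=z_1$. By \eqref{eq:mostly} and \eqref{eq:W}, the number of these $n$ is at most
\[ x^{1-\delta(1-3\eta)}\sum_{n\le x}\frac{W(\phi(n))}n\le xL^{-1+5\eta+o(1)}\le\frac xqL^{-\eta+o(1)}, \]
which is acceptable.

Otherwise, let $t$ be minimal with $D:=\ell_1\cdots\ell_t>Y$. We count the $n$ with a given $t\le\log x$. Put
\[ z=\min\{Y^{10/h_0},Y^{1/(t-1)}\},\qquad v=\log x/\log z, \]
omitting the second entry of the minimum if $t=1$. Since $\ell_1\cdots\ell_{t-1}\le Y$, we have $z\ge z_1$. The isolated primes above $z$ have product $x^{o(1)}$: either \eqref{eq:top} applies, or they are among $\ell_1,\dots,\ell_{t-1}$. So by \eqref{eq:mostly},
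\[ W(\phi(n))\ge\exp((1-4\eta)v\log\xi). \]

Let $p_1,\dots,p_k$ be the primes $p\parallel n$ with $(p-1,D)>1$, and take $r_i=(p_i-1,D)$ in \eqref{eq:basic}. Then $n$ is determined by $m$, a partition of $\{1,\dots,t\}$ into $k$ blocks, the numbers $c_i$, and $D$. Given the other data, $D\in(Y,x]$ lies in one class mod $q$, and $W(D)\le\xi^t$. Thus $\sum W(D)/D\ll\xi^t(\log x)/q$. By \eqref{eq:W}, each sum $\sum W(c_i)/c_i$ is at most $S$, where $S=(\log x)^{1+o(1)}$. The sum of $S^k$ over all partitions is at most $(S+t)^t$, since each element in turn either starts a block or joins an existing one. Therefore
\[ \sum_n\frac{W(\phi(n))}n\le\frac1q(\log x)^{(1+o(1))(t+1)}\exp\big(\xi\exp(O(\xi^{1-\eta}))\big). \]
Here $(t-1)\xi\le\xi\log Y/\log z=\theta v\log\xi$. As $v\ge h_0/10$, the right-hand side is at most $q^{-1}\exp((\theta+o(1))v\log\xi)$. So the number of $n$ is at most
\[ \frac xq\exp(-(1-4\eta-\theta-o(1))v\log\xi)\le\frac xq\exp(-h_0). \]
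This remains acceptable after summing on $t$.

\subsection{The case $h\le h_0$}
The last argument ignored the primality of the $p_i$, at a cost of $\log x$ for each. We can no longer afford this. Consider the $n$ with a given $h\le h_0$, and put
\[ z=Y^{10/h},\qquad W(k)=s_{z^2}(k)^{1/\log z}. \]
For this weight, \eqref{eq:W} holds with $O(1)$ in place of $O(z^\delta)$, and $W(\ell)\ll1$ for all $\ell$. Note that $z^2\ge Y^{10/(h-1)}$. So $\ell_i\le z^2$ for $i>2h$, while $\ell_1,\dots,\ell_{2h}>z$.

Let $p_1,\dots,p_k$, with $k\le2h$, be the primes $p\parallel n$ for which $(p-1,\ell_1\cdots\ell_{2h})>1$. Write $K=p_1\cdots p_k$ and $n=mK$.

\begin{lem}\label{lem:logfree}
For each $m$, the sum of $W(\phi(K))$ over the $K$ that arise is at most
\[ (h\xi)^{O(h)}\frac{x}{qm\log x}. \]
\end{lem}
\begin{proof}
By dyadic decomposition, it suffices to show that for each $Z\ge1$,
\begin{equation}\label{eq:dyadic}
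\sum_{Z<\phi(K)\le2Z}\frac{W(\phi(K))}{\phi(K)}\le\frac{(h\xi)^{O(h)}}{q\log x}.
\end{equation}
Let $b_i\ge1$ be the number of $\ell_1,\dots,\ell_{2h}$ dividing $p_i-1$. We write $p_i-1=e_is_ir_i$, where $e_i$ is the part composed of non-isolated primes above $z_1$, and $r_i$ is defined as follows.
\begin{itemize}
\item If $p_i-1$ has at least two further isolated prime factors, call $i$ \textsf{rich}. Let $r_i$ be the product of the $b_i$ primes and the largest two further ones, $\ell'>\ell''$. Choose $w_i\in\{z_1,z_1^2,z_1^4,\dots\}$ with $w_i<\ell''\le w_i^2$. Then $w_i<z^2$, and $s_i$ is $w_i^2$-smooth.
\item Otherwise, let $r_i$ be the product of the $b_i$ primes. Then $s_i$ is a $z_1$-smooth number times at most one prime.
\end{itemize}
There are $\xi^{O(h)}$ choices of $k$, the $b_i$, the rich indices, and the $w_i$. Fix one. We claim that, given also the $e_i$ and $s_i$,
\begin{equation}\label{eq:rsum}
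\sum_{r_1,\dots,r_k}\frac1{r_1\cdots r_k}\le\frac{(h\xi)^{O(h)}}{q\log x}\prod_{i\text{ rich}}\frac1{\log w_i}.
\end{equation}

Let us first deduce \eqref{eq:dyadic}. We have $W(r_1\cdots r_k)\le\exp(O(h))$. By \eqref{eq:W}, the sum of $W(s_i)/s_i$ is $O(\log w_i)$ for rich $i$ and is $O(\xi^2)$ otherwise. Each prime $\ell$ dividing $e_1\cdots e_k$ has $\ell^2\mid\phi(n)$, so either $\ell\mid\phi(m)$ or $\ell^2\mid e_1\cdots e_k$. As $k\le(\log x)^{o(1)}$,
\[ \sum_{e_1,\dots,e_k}\frac{W(e_1\cdots e_k)}{e_1\cdots e_k}\le\prod_{\ell\mid\phi(m),\ \ell>z_1}\Big(1+O\Big(\frac k\ell\Big)\Big)\prod_{\ell>z_1}\Big(1+O\Big(\frac{k^2}{\ell^2}\Big)\Big)\ll1 . \]
Multiplying these bounds gives \eqref{eq:dyadic}.

We turn to \eqref{eq:rsum}. For rich $i$, let $\nu_i$ be the upper bound sieve of level $w_i^{1/10}$ for the primes up to $w_i^{1/20}$ not dividing $2qe_is_i$. For the other $i$, let $\nu_i=1$. Then $\nu_i\ge0$, and $\nu_i(p_i)=1$ because $p_i>z$. For real $t$, put
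\[ G_i(\chi,t)=\sum_r\nu_i(e_is_ir+1)\frac{\chi(r)}{r^{1+\mathrm it}}. \]
Here $r$ runs, with multiplicity, over the products of an ordered $b_i$-tuple of primes in $(z,Y]$ and, if $i$ is rich, an ordered pair of primes in $(w_i,Y]$.

The product $r_1\cdots r_k$ lies in a fixed dyadic interval and, by \eqref{eq:basic}, in a fixed coprime class mod $q$. The function $X\mapsto\int_{-1}^1(1-|t|)X^{-\mathrm it}\,\mathrm dt$ is nonnegative for $X>0$ and is $\gg1$ on $[1,2]$. So the left-hand side of \eqref{eq:rsum} is
\begin{equation}\label{eq:fourier}
\ll\frac1{\phi(q)}\sum_{\chi\bmod q}\int_{-1}^1\prod_{i=1}^k|G_i(\chi,t)|\,\mathrm dt .
\end{equation}
Define
\[ S_X(\chi,t)=\sum_{X<\ell\le Y}\frac{\chi(\ell)}{\ell^{1+\mathrm it}},\qquad S^*(\chi,t)=\max_\psi|S_z(\chi\psi,t)|, \]
where $\psi$ runs over the primitive characters whose conductor is at most $z$ and coprime to $q$. If $i$ is not rich, then $|G_i|\le(S^*)^{b_i}$.

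Suppose $i$ is rich. Every $r$ in the sum is coprime to the product of the sifting primes. On the unit group modulo this product, expand
\[ \nu_i(e_is_ir+1)=\sum_\psi c_\psi\psi(r). \]
The primitive characters $\psi$ that occur have conductor at most $w_i^{1/10}<z$ and coprime to $q$. Since $\nu_i\ge0$, each coefficient is bounded by the mean value:
\[ |c_\psi|\le\sum_e\frac{\beta_e^+}{\phi(e)}\ll\frac\xi{\log w_i}. \]
For $X\ge w_i$, Lemma \ref{lem:LS}, with $X^{1/4}$ as its $z$, gives
\[ \sum_\psi\Big|\sum_{X<\ell\le\min\{2X,Y\}}\frac{\chi\psi(\ell)}{\ell^{1+\mathrm it}}\Big|^2\ll\frac1{(\log X)^2}. \]
Summing dyadically with Minkowski's inequality, $\sum_\psi|S_{w_i}(\chi\psi,t)|^2\ll\xi^2$. Hence
\[ |G_i(\chi,t)|=\Big|\sum_\psi c_\psi S_z(\chi\psi,t)^{b_i}S_{w_i}(\chi\psi,t)^2\Big|\ll\frac{\xi^3}{\log w_i}S^*(\chi,t)^{b_i}. \]

As $\sum b_i=2h$, it remains to bound the $2h$th moment of $S^*$. Write $S_z(\chi,t)^h=\sum_ra_r\chi(r)r^{-1-\mathrm it}$. The $a_r$ are supported on $z$-rough $r>Y^{10}$, with $0\le a_r\le h!$ and $\sum a_r/r\le(2\xi)^h$. Gallagher's lemma \cite[Theorem 1]{Gal} states that for a finitely supported sequence $(a'_r)$,
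\[ \int_{-1}^1\Big|\sum_ra'_rr^{-\mathrm it}\Big|^2\mathrm dt\ll\int_0^\infty\Big|\sum_{X<r\le\mathrm eX}a'_r\Big|^2\frac{\mathrm dX}X. \]
The characters $\chi\psi$ occurring in $S^*$ have moduli at most $qz$ and are induced by distinct primitive characters. Also $z^2(qz)^4\le Y^{10}/3$, since $h\ge11$. So Gallagher's lemma and Lemma \ref{lem:LS} give
\[ \sum_\chi\int_{-1}^1S^*(\chi,t)^{2h}\,\mathrm dt\le\sum_{\chi,\psi}\int_{-1}^1|S_z(\chi\psi,t)|^{2h}\,\mathrm dt\ll\frac1{\log z}\sum_r\frac{a_r^2}r\le\frac{h!\,(2\xi)^h}{\log z}. \]
Finally, $1/\log z\ll h\xi/\log x$ and $1/\phi(q)\ll\xi/q$. Substituting in \eqref{eq:fourier} proves \eqref{eq:rsum}.
\end{proof}

We can now finish the proof of Proposition \ref{prop:smooth}. If $h\le\sqrt\xi$, then $(h\xi)^{O(h)}=(\log x)^{o(1)}$, and $m\ge n/Y^{2h}>x^{1-2\eta}$. Since $W\ge1$, Lemma \ref{lem:logfree} and \eqref{eq:rankin} bound the total number of these $n$ by $\frac xq(\log x)^{-(1-3\eta)/\theta+o(1)}$.

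If $\sqrt\xi<h\le h_0$, then \eqref{eq:mostly} and \eqref{eq:top} give
\[ W(\phi(n))\ge\exp\Big((1-3\eta)\frac{\log x}{\log z}\Big)\ge\exp\Big(\frac{h\xi}{20\log\xi}\Big). \]
On the other hand, Lemma \ref{lem:logfree} and \eqref{eq:W} give $\sum_nW(\phi(n))\le\frac xq\exp(O(h\xi^{1-\eta/2}+\xi))$. So there are at most $\frac xq\exp(-h\xi/30\log\xi)$ such $n$. The sum of this over $h>\sqrt\xi$ is negligible. \qed

\section{Interlude: the largest prime factor}\label{sec:interlude}
In this section and the next, we fix $0<\eps<\frac14$ and assume that
\[ q\le L^{1-2\eps},\qquad Y=L^{1-\eps},\qquad y_0\le y\le Y/2. \]
Note that $q\le Y^{1-\eps}$ and $q^{1+\eps}\le Y/2$. We put $R=x/(\log x)^{1+\eps}$, so that $R=o(M)$.

\begin{lem}\label{lem:local}
Let $Y\le X\le x$ and $D\le x$, with $(bD,q)=1$. Let $\mathcal S$ be the set of $P\le X$ for which $(P-1)/(P-1,D)\equiv b\bmod q$.
\begin{enumerate}
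\item[(i)] If $X^{-\eps/4}\le\delta\le1$, an interval of length $\delta X$ contains $O(\delta X/\phi(q)\log X)$ elements of $\mathcal S$.
\item[(ii)] For each $k$, the number of $P\in\mathcal S$ with $k\mid P-1$ is
\[ \ll\frac{\xi^2\tau(k)X}{k\phi(q)\log X}+\frac{X^{1-\eps/3}}q. \]
\end{enumerate}
\end{lem}
\begin{proof}
Write $P-1=dr$, with $d=(P-1,D)$ and $r\equiv b\bmod q$. The $d>X^{\eps/2}$ contribute at most $\tau(D)(X^{1-\eps/2}/q+1)\ll X^{1-\eps/3}/q$. For smaller $d$, sift $r$ by the primes $\ell\le X^{\eps/20}$ not dividing $2qd$. Apart from the negligible $P\le X^{\eps/20}$, we have $\ell\nmid dr+1$, and also $\ell\nmid r$ if $\ell\mid D$. So the count in (i) for this $d$ is
\[ \ll\frac{\delta X}{\phi(q)\log X}\cdot\frac{\phi(D)}D\cdot\frac d{\phi(d)^2}. \]
Since $\sum_{d\mid D}d/\phi(d)^2\ll D/\phi(D)$, we have (i).

In (ii) we may assume $(k,q)=1$. Given $d$, the prime $P$ lies in one class mod $q\,\lcm[d,k]$. The $d$ with $\lcm[d,k]>X^{\eps/2}$ are handled trivially, as before. For the others, apply Brun--Titchmarsh and the bound $\sum_{d\mid D}(d,k)/d\ll\tau(k)\xi$.
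\end{proof}

Call an admissible $n\in(x/Y,x]$ \textsf{regular} if
\[ n=n'P,\quad\text{with}\quad P>\max\{P^+(n'),Y\}. \]
By Proposition \ref{prop:smooth} with $\theta=1-\eps$, each coprime class contains $\lambda(n)$ for only $O(R/q+x/Y)=O(R/q)$ values of $n\le x$ that are not regular. For regular $n$,
\begin{equation}\label{eq:lastprime}
\lambda(n)=\lambda(n')\frac{P-1}{(P-1,\lambda(n'))},
\end{equation}
so Lemma \ref{lem:local}, with $X=x/n'$, applies to the $P$ for which $\lambda(n'P)\equiv a\bmod q$.

Let $N_3(a)$ and $N_3$ be defined like $N(a)$ and $N$, but with the restriction $\omega_y(n)\ge3$.

\begin{lem}\label{lem:few}
Uniformly for $0<t\le1$,
\begin{equation}\label{eq:tilt}
\sum_{n\le x\text{ admissible}}t^{\omega_y(n)}\ll tMU^{-(1-t)\alpha}+R .
\end{equation}
In particular $N\asymp M$. Moreover,
\begin{align*}
N-N_3&\ll M(1+\alpha\log U)U^{-\alpha}+R,\\
\phi(q)(N(a)-N_3(a))&\ll M(\alpha^{-1}+\log U)U^{-\alpha}+R .
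\end{align*}
\end{lem}
\begin{proof}
We may restrict to regular $n$. Given $n'$, there are $O(\alpha x/n'\log(x/n'))$ admissible $P$. By Lemma \ref{lem:local}(i), there are $O(x/\phi(q)n'\log(x/n'))$ with $\lambda(n)\equiv a\bmod q$. Sum on $n'$ using Lemma \ref{lem:count}. For the last two estimates, take $t=1/(1+\alpha\log U)$, and note that $t^{\omega_y(n')-1}\ge1$ when $\omega_y(n')\le1$.
\end{proof}

\section{Uniformity up to $L^{1-\eps}$: Proof of Theorems \ref{thm:large} and \ref{thm:qrh}}\label{sec:large}
Both theorems will follow from Lemma \ref{lem:few} and the next estimate.

\begin{prop}\label{prop:main}
Fix $B\ge1$. Let $t=4/5$; if $\alpha\ge\eps$, one may instead take $t=\eps$. Assume either that $y\ge q^{1+\eps}$ or that QRH holds. Then
\[ \phi(q)N_3(a)-N_3\ll MU^{-(1-t)\alpha}+M(\log y)^{-B}+R . \]
\end{prop}

Put
\[ w=(\log y)^{B+1},\qquad\Delta=\exp(\xi^3). \]
Every fixed power of $\xi$ is $O(\log y)$. By Rankin's trick with exponent $1/\xi$,
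\begin{equation}\label{eq:Delta}
\sum_{k>\Delta,\ P^+(k)\le w}\frac{\tau(k)}{\phi(k)}\ll\exp(-\xi^2/2).
\end{equation}
We apply Lemma \ref{lem:shift} with $A=4(B+1)$, and we put $J=\lceil3/c\rceil$, with $c$ as in that lemma.

\subsection{Reduction to boxes}
Partition $(y,\infty)$ into intervals $(X,X']$ with $1+1/w\le X'/X\le1+3/w$, having $Y$ among the endpoints. We call these \textsf{cells}, and say that $(X,X']$ lies \textsf{beyond} $Z$ if $X\ge Z$.

A \textsf{box} is specified by an admissible $y$-smooth number $m$ and distinct cells $I_1>\dots>I_j$, where $3\le j\le\xi^2$, the cell $I_1$ lies beyond $Y$, and $m\prod_i\sup I_i\le x$. Its elements are the numbers $n=mP_1\cdots P_j$ with $P_i\in I_i\cap\Pp$. Distinct boxes are disjoint. For such an $n$, put $d_i=s_w(P_i-1)$ and, following \cite[\S3]{Pol}, consider
\[ \tilde\lambda(n)=\lcm[\lambda(m),d_1,\dots,d_j]\prod_{i=1}^j\frac{P_i-1}{d_i}. \]
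Call the box \textsf{convenient} if one of the following holds:
\begin{enumerate}
\item[(A)] at least $J$ of its cells lie beyond $q^{1+\eps}$;
\item[(B)] $j<J$, and all of its cells lie beyond $q^{1+\eps}$;
\item[(C)] we are assuming QRH, and $I_1$ lies beyond $q^{2/c_0}$.
\end{enumerate}

\begin{lem}\label{lem:reduce}
Up to an error $O((M(\log y)^{-B}+R)/\phi(q))$, the number $N_3(a)$ equals the count of $n$ in convenient boxes with $\tilde\lambda(n)\equiv a\bmod q$ and all $d_i\le\Delta$.
\end{lem}
\begin{proof}
In both counts we may restrict to regular $n=n'P$. Call $n$ \textsf{exceptional} if any of the following occurs:
\begin{enumerate}
\item[(1)] $\omega(n')\ge\xi^2-1$; or two prime factors of $n'$, possibly equal, lie in one cell; or $\ell^2\mid\phi(n')$ for some $\ell>w$; or $s_w(p-1)>\Delta$ for some $p\mid n'$;
\item[(2)] some $\ell>w$ divides both $P-1$ and $\phi(n')$; or $s_w(P-1)>\Delta$;
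\item[(3)] $P$ and $P^+(n')$ lie in one cell; or $n>(1-3\xi^2/w)x$.
\end{enumerate}
We claim that the number of exceptional $n$ with $\lambda(n)\equiv a\bmod q$ is
\begin{equation}\label{eq:exc}
\ll\frac{\xi^{O(1)}xH}{w\phi(q)\log x}+\frac Rq,
\end{equation}
which is acceptable. We use Lemma \ref{lem:local}, noting that $\log(x/n')\gg(\log x)/\xi$.

The admissible $n'$ in (1) have reciprocal sum $O(\xi^2H/w)$. Indeed, the four possibilities contribute, respectively,
\[ \ll2^{-\xi^2}(\log x)^2,\qquad H\sum_{p\le x}\frac1{pw},\qquad H\sum_{\ell>w}\frac{\xi^2}{\ell^2},\qquad H\xi\exp(-\xi^2/2), \]
by \eqref{eq:BT} and \eqref{eq:Delta}. So (1) is handled by Lemma \ref{lem:local}(i) with $\delta=1$. Case (3) is handled by the same result with $\delta=3\xi^2/w$. For (2), apply Lemma \ref{lem:local}(ii), first with $k$ a prime factor $\ell>w$ of $\phi(n')$, and then with $k$ a $w$-smooth number in $(\Delta,w\Delta]$. The main terms are controlled by
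\[ \sum_{n'}\frac1{n'}\sum_{\ell\mid\phi(n'),\ \ell>w}\frac1\ell\ll H\sum_{\ell>w}\frac\xi{\ell^2} \]
and by \eqref{eq:Delta}. The secondary terms total $O(R/q)$, as there are only $Y^{o(1)}$ values of $k$ for each $n'$. This proves the claim.

The bound \eqref{eq:exc} also holds for the exceptional elements of boxes with $\tilde\lambda(n)\equiv a\bmod q$. The proof is the same, because $\tilde\lambda$ obeys the following analogue of \eqref{eq:lastprime}:
\[ \tilde\lambda(n)=\tilde\lambda(n')\frac{P_1-1}{(P_1-1,D)},\qquad D=s_w(\lcm[\lambda(m),d_2,\dots,d_j]). \]
Here $\tilde\lambda(n')$ is defined by omitting the index $1$. Now a regular, unexceptional $n$ with $\omega_y(n)\ge3$ lies in a box and has all $d_i\le\Delta$. It also has $\lambda(n)=\tilde\lambda(n)$, since the numbers $(P_i-1)/d_i$ are coprime to each other and to $\lambda(m)$.

If $y\ge q^{1+\eps}$, every box is convenient and we are done. Under QRH, let $n$ be a regular element of an inconvenient box. Then $n$ has fewer than $J$ prime factors above $Y$, each at most $2q^{2/c_0}=x^{o(1)}$. So $n'$ is a $Y$-smooth number of size $x^{1-o(1)}$ times fewer than $J$ primes. By \eqref{eq:rankin}, $\sum1/n'\le(\log x)^{1-1/(1-\eps)+o(1)}$. Lemma \ref{lem:local}(i) now shows that $O(R/\phi(q))$ of these $n$ have $\lambda(n)\equiv a\bmod q$.
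\end{proof}

\subsection{The distribution within a box}
Fix a convenient box. By Lemma \ref{lem:shift}(i), it has $(1+O(1/w))V$ elements, where $V=\prod_i\alpha\Li(I_i)$. For $\dd=(d_1,\dots,d_j)$ and $(b,q)=1$, let $T_\dd(b)$ count the elements with $s_w(P_i-1)=d_i$ for all $i$ and $\prod_i(P_i-1)\equiv b\bmod q$. Put $g(\dd)=\prod_ig(d_i)$ and
\[ \sigma_j(b)=\sum_{\chi\bmod q}\bar\chi(b)\rho(\chi)^j. \]
By \eqref{eq:rho}, $\sigma_j(b)\ll1$. We refer to independent uniform choices of $b_1,\dots,b_j\bmod q$, subject to $(b_i(b_i-1),q)=1$, as the \textsf{model}. In the model, $\prod_i(b_i-1)\equiv b\bmod q$ with probability $\sigma_j(b)/\phi(q)$. Let
\[ \E=\sum_{d_1,\dots,d_j\le\Delta}\ \max_b\Big|\frac{\phi(q)}VT_\dd(b)-g(\dd)\sigma_j(b)\Big|. \]
Only even $d_i$ contribute.

\begin{lem}\label{lem:box}
We have $\E\ll1/w$ in cases {\rm(A)} and {\rm(C)}, and $\E\ll1$ in case {\rm(B)}.
\end{lem}
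\begin{proof}
\emph{Case} (A). By orthogonality,
\[ \E\le\sum_\chi\sum_\dd\Big|\prod_iF_{I_i}(\chi,d_i)-\rho(\chi)^jg(\dd)\Big|. \]
Comparing with the principal character, $\sum_d|F_{I_i}(\chi,d)|\le1+O(w^{-4})$ for all $\chi$ and $i$. There are at most $w^2$ characters of conductor $f\le w$. Each contributes $O(jw^{-4})$, by Lemma \ref{lem:shift}(i) applied to one factor at a time. A character of conductor $f>w$ contributes $O(f^{-cJ})=O(f^{-3})$, by Lemma \ref{lem:shift}(ii). There are at most $f$ of each conductor, so $\E\ll1/w$.

\emph{Case} (B). Let $I=(X,X']$ be one of the cells, and let $d\le\Delta$. We count the $P=dr+1\in I\cap\Pp$ in a given class mod $q$ with $s_w(P-1)=d$. Here $r$ runs through a progression mod $q$ with at least $X^{\eps/4}$ terms. Sift by the primes $\ell\le X^{\eps/20}$ not dividing $q$, using $\ell\nmid dr+1$ and, for $\ell\le w$, also $\ell\nmid r$. The count is
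\[ \ll\frac{(X'-X)g(d)}{\phi(q)\log X}\ll\frac{\alpha\Li(I)g(d)}{\phi_2(q)}. \]
As $j$ is bounded, it follows that $T_\dd(b)\ll Vg(\dd)\sigma_j(b)/\phi(q)$, and so $\E\ll1$.

\emph{Case} (C). Under QRH, a cell $I=(X,X']$ contains $\Li(I)/\phi(k)+O(X^{1-c_0}(\log X)^2)$ primes in each coprime class to a modulus $k\le X$. Put $\vartheta=\exp(-(\log y)^{1/3})$, which is smaller than any fixed power of $1/\Delta$. Let $r\mid q$ with $r\le X^{c_0/2}$, let $(b'(b'-1),r)=1$, and let $d\le\Delta$ be even, $w$-smooth and coprime to $q$. Then
\begin{equation}\label{eq:qrh}
\#\{P\in I\cap\Pp:s_w(P-1)=d,\ P\equiv b'\bmod r\}=(1+O(\vartheta))\frac{\alpha\Li(I)g(d)}{\phi_2(r)}.
\end{equation}
To see this, put $z=\exp(\sqrt{\log y})$. Apply the fundamental lemma, at level $y^{c_0/4}$, to the numbers $(P-1)/d$ with $P\equiv1\bmod d$ and $P\equiv b'\bmod r$. The sifting primes are the $\ell\le z$ with $\ell\nmid r$ and either $\ell\le w$ or $\ell\mid q$. The remaining primes $\ell\mid q$, $\ell\nmid r$, $\ell>z$ remove $O((X/rz+1)\log x)$ values of $P$, and alter the main term by a factor $1+O((\log x)/z)$. The main term exceeds $X/r\Delta^2$, so all errors are acceptable.

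Fix $\dd$ and $b$. Choose $P_2,\dots,P_j$ independently and uniformly, with $P_i\in I_i\cap\Pp$ and $s_w(P_i-1)=d_i$. Put $\Pi=\prod_{i\ge2}(P_i-1)$, and let $\mathfrak p$ be the probability that $(\Pi+b,q)=1$. Let $\mathfrak p_0$ be the corresponding probability in the model. The congruence $(P_1-1)\Pi\equiv b\bmod q$ puts $P_1$ in a coprime class exactly when $(\Pi+b,q)=1$. So \eqref{eq:qrh}, with $r=q$ for $I_1$ and $r=1$ for the other cells, gives
\[ \frac{\phi(q)}VT_\dd(b)=(1+O(j\vartheta))\frac{g(\dd)\mathfrak p}\alpha,\qquad\text{while}\qquad\sigma_j(b)=\frac{\mathfrak p_0}\alpha. \]
It remains to show that $\mathfrak p-\mathfrak p_0\ll(\log x)^{-B-2}$, since this is $O(\alpha/w)$.

There are $\gg X/d_2(\log x)^{B+3}$ choices of $P_2$, where $X=\inf I_2$. For $\ell\mid q$, at most $X/d_2\ell+1$ of them lie in one class mod $\ell$. So $\ell\mid\Pi+b$ with probability $O((\log x)^{B+3}(1/\ell+\Delta/y))$. In the model this probability is at most $1/(\ell-2)$. In both settings, then, we may ignore the prime factors of $q$ above $(\log x)^{2B+6}$.

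If $3\mid q$, then $\Pi\equiv1\bmod3$ identically in both settings. Sift $\Pi+b$ by the remaining prime factors of $q$, at level $\Delta$. By \eqref{eq:qrh}, for $r\mid q$ with $r\le\Delta$, the probability that $r\mid\Pi+b$ is within $O(j\vartheta)$ of its value in the model, and the latter is multiplicative in $r$. The fundamental lemma, with $s\asymp\xi^2$, therefore gives the same estimate for the two sifted probabilities, with error $O(\exp(-\xi^2)+\Delta j\vartheta)$. This suffices.
\end{proof}

The next lemma holds for every odd $q$. It is the reason that $\lambda$, unlike $\phi$, has no bias mod $3$.

\begin{lem}\label{lem:mix}
Let $t$ be as in Proposition \ref{prop:main}. Uniformly for $j\ge3$ and admissible $m$,
\[ \sum_\dd g(\dd)\,\sigma_j\Big(\frac{ad_1\cdots d_j}{\lcm[\lambda(m),d_1,\dots,d_j]}\Big)=1+O(t^j). \]
\end{lem}
\begin{proof}
The left-hand side is $\sum_\chi\bar\chi(a)\rho(\chi)^jC(\chi)$, where $C(\chi)$ is the mean of
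\[ \chi(\lcm[\lambda(m),d_1,\dots,d_j])\,\bar\chi(d_1\cdots d_j) \]
under $g$. The principal character contributes $1$. By \eqref{eq:rho}, the characters with $|\rho(\chi)|\le t$ contribute $O(t^j)$. The others have bounded conductor, so it suffices to prove $C(\chi)\ll t^j$ for each nonprincipal one.

By independence, $|C(\chi)|=\prod_{\ell\le w,\ \ell\nmid q}|C_\ell|$. Here $C_\ell$ is the mean of
\[ \zeta^{\max\{v_0,v_1,\dots,v_j\}-(v_1+\dots+v_j)},\qquad\zeta=\chi(\ell),\quad v_0=v_\ell(\lambda(m)),\quad v_i=v_\ell(d_i). \]
Let $k$ be the least possible value of $v_1$; thus $k=1$ for $\ell=2$, and $k=0$ otherwise. Let $\pi_0,\pi_1,\pi_2$ be the probabilities that $v_1=k$, $v_1=k+1$, and $v_1>k+1$. Then $\pi_0\ge1/2$ and $\pi_1\ge1/2\ell$.

Specify which of $v_1,\dots,v_j$ exceed $k+1$, together with their values, and suppose $j'$ indices remain. The maximum in the exponent is now determined, unless all the remaining $v_i$ equal $k$. So the weighted sum over the remaining $v_i$ has modulus at most $|\pi_0+\pi_1\zeta|^{j'}+2\pi_0^{j'}$. Summing over the specifications,
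\[ |C_\ell|\le(|\pi_0+\pi_1\zeta|+\pi_2)^j+2(\pi_0+\pi_2)^j\le3\exp\Big(-\frac{j|1-\zeta|^2}{8\ell}\Big). \]
In the last step we used $|\pi_0+\pi_1\zeta|^2=(\pi_0+\pi_1)^2-\pi_0\pi_1|1-\zeta|^2$.

If $t=4/5$, the only nonprincipal character with $|\rho(\chi)|>t$ has conductor $3$. Then $\chi(2)=-1$, and $|C_2|\le3\exp(-j/4)\ll t^j$.

Now let $t=\eps\le\alpha$. By Dirichlet's theorem, $\sum_\ell|1-\chi^*(\ell)|^2/\ell$ diverges. The primes dividing $q$ contribute at most $4\log(1/\alpha)\le4\log(1/\eps)$ to this sum. So for a large constant $w_0$ depending only on $\eps$, we have $\prod_{\ell\le w_0,\ \ell\nmid q}|C_\ell|\le3^{w_0}\eps^j$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
An element of a box has $\tilde\lambda(n)\equiv a\bmod q$ precisely when $\prod_i(P_i-1)$ is congruent to the argument of $\sigma_j$ in Lemma \ref{lem:mix}. By \eqref{eq:Delta}, the $\dd$ with some $d_i>\Delta$ contribute $O(1/w)$ to the sum in that lemma. In case (B) we have $1\ll t^j$. So by Lemmas \ref{lem:box} and \ref{lem:mix}, each convenient box contributes
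\[ \frac V{\phi(q)}(1+O(t^j+1/w)) \]
to the count in Lemma \ref{lem:reduce}. Sum over the boxes, using \eqref{eq:tilt} for the errors. We find that $\phi(q)N_3(a)$ differs from $\sum V$ by at most the error claimed. Since $\sum V$ does not depend on $a$, averaging over $a$ shows that the same is true of $N_3$.
\end{proof}

\subsection{Completion of the proofs}
Since $\eps$ is arbitrary, it is enough to prove Theorems \ref{thm:large} and \ref{thm:qrh} with $2\eps$ in place of $\eps$.

\emph{Part} (a). Take $B=1$ and $t=4/5$. Suppose that $U^\alpha/\log U\to\infty$. As $U\to\infty$, we have $U^\alpha\to\infty$, so that $\alpha^{-1}\le\log U$ eventually. Then Lemma \ref{lem:few} and Proposition \ref{prop:main} give \eqref{eq:wud}. It remains to choose $y$ so that $U^\alpha/\log U\to\infty$.

For Theorem \ref{thm:large}, take $y=\max\{q^{1+\eps},y_0\}$. If $y=q^{1+\eps}$, then $U\asymp u$. Otherwise $\alpha\gg\xi^{-1/2}$, and $\alpha\log U\gg\sqrt\xi$. For Theorem \ref{thm:qrh}, take $y=y_0$. If $\alpha\le\xi^{-1/2}$, then $U^\alpha\asymp(\log x)^\alpha$. Otherwise, again, $\alpha\log U\gg\sqrt\xi$. In each case the required condition holds.

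\emph{Part} (b). Take $B=1/\eps$. Take $t=\eps$ if $\alpha\ge\eps$ and $t=4/5$ otherwise, so that $t\alpha\le\eps$. By \eqref{eq:mass}, $HU^{-\alpha}\ll\log y$, and so $MU^{-\alpha}\ll\alpha x/U$. If $\log y\ge(\log x)^\eps$, then Lemma \ref{lem:few} and Proposition \ref{prop:main} give
\[ \phi(q)N(a)-N\ll x\Big(\frac{\log U}U+U^{t\alpha-1}+\frac1{\log x}\Big)\ll\frac x{U^{1-\eps}}. \]
For Theorem \ref{thm:large}, take $y=\max\{q^{1+\eps},\exp((\log x)^\eps)\}$, so that $U\gg u^{1-\eps}$. For Theorem \ref{thm:qrh}, take $y=\exp((\log x)^\eps)$, so that $U=(\log x)^{1-\eps}$. \qed

\section{The exact range for odd moduli: Proof of Theorem \ref{thm:exact}}\label{sec:exact}
By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\prod_{2<\ell\le z}\Big(1-\frac1{\ell-1}\Big)=\frac\kappa{\log z}\Big(1+O\Big(\frac1{\log z}\Big)\Big).
\end{equation}

\subsection{Sufficiency}
Assume \eqref{eq:cond}. We may increase $Q$ so that $\log_2Q\ge\kappa\xi/(2\log\xi)$, without disturbing \eqref{eq:cond}. Certainly $Q\le L^{1/2}$. The product of the odd primes up to $2\log Q$ exceeds $Q$. So by \eqref{eq:mertens}, every odd $q$ with $3\le q\le Q$ has $\alpha\ge\kappa/\log_2Q-O((\log_2Q)^{-2})$. Hence
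\[ \alpha\log u-\log_2u\ge\alpha(\xi-\log_2Q)-\log\xi\ge\frac{\kappa\xi}{\log_2Q}-\log\xi-O(1)\to\infty, \]
and Theorem \ref{thm:large}(a) applies.

\subsection{Necessity}
We need an estimate for small admissible primes. For every odd $q$ and $X\ge2$, the sieve gives
\[ \#(\Pp\cap[1,X])\ll\frac X{\log X}\prod_{\ell\mid q,\ \ell\le X}\Big(1-\frac1\ell\Big)\ll\frac{\alpha X}{\log X}\Big(1+\frac{\log_2(3q)}{\log X}\Big). \]
So for $2\le X_0\le y$,
\begin{equation}\label{eq:small}
\sum_{X_0<p\le y,\ p\in\Pp}\frac1p\ll\alpha\log_2y+\frac{\alpha\log_2(3q)}{\log X_0}.
\end{equation}

Suppose that the left-hand side of \eqref{eq:cond} is at most a constant $C$ along a sequence of $x\to\infty$. We work along this sequence. Define $z$ and $q_0$ by
\[ \log z=\frac{\kappa\xi}{\log\xi+C+1},\qquad q_0=\prod_{2<\ell\le z}\ell . \]
Then $\log_2Q-\log z\to\infty$, so $q_0\le Q$.

We avoid an exceptional zero by deleting one prime, as in \cite{FMT}. For a suitable absolute $c_1>0$, at most one character mod $q_0$ has a real zero $\beta>1-c_1/\log q_0$. If there is none, put $q=q_0$. Otherwise, let $f$ be its conductor. The classical bound $1-\beta\gg1/f$ gives $f\gg z$. As $f$ is squarefree, $P^+(f)\gg\log z$, and we put $q=q_0/P^+(f)$. In either case, no character mod $q$ has a real zero above $1-c_1/(2\log q)$. The quantitative form of Linnik's theorem (see \cite[Theorem 7]{Gal} or \cite[Chapter 18]{IK}) then gives, for an absolute constant $C_1$,
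\begin{equation}\label{eq:linnik}
\pi(X;q,b)\gg\frac X{\phi(q)\log X}\qquad\text{whenever $X\ge q^{C_1}$ and $(b,q)=1$.}
\end{equation}

By \eqref{eq:mertens}, $\alpha\xi=\log\xi+O(1)$. Take $\eps=1/5$, $B=1$, and $y=q^2$. Then $\alpha\log_2y\asymp1$, so $U^\alpha\asymp\xi$. By \eqref{eq:mass} and \eqref{eq:small}, with $X_0=2$, we also have $H\asymp\xi$. Lemma \ref{lem:few} and Proposition \ref{prop:main} now show that
\begin{equation}\label{eq:three}
N\asymp\frac{\alpha\xi x}{\log x},\qquad N_3\sim N,\qquad N_3(a)\sim\frac N{\phi(q)}.
\end{equation}

Choose $a$ with $2a\equiv1\bmod q$. We show that products of two primes contribute a further $\gg N/\phi(q)$ to $N(a)$. With $w=(\log y)^2\asymp z^2$, we have $g(2)\gg1$. By Lemma \ref{lem:shift}(i), the admissible $p\in(y,x^{1/3}]$ with $s_w(p-1)=2$ have reciprocal sum $\gg\alpha\xi$. Discard those for which
\[ \sum_{\ell\mid p-1,\ \ell>w}\frac1\ell>\frac1\xi . \]
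By \eqref{eq:BT}, the discarded primes have reciprocal sum $O(\xi^2/w)=o(1)$.

For each remaining $p$, the congruence $(p-1)(P-1)\equiv1\bmod q$ says that $P\equiv p/(p-1)\bmod q$, and this is always a coprime class. By \eqref{eq:linnik}, it contains $\gg x/p\phi(q)\log x$ odd primes $P\le x/p$. By Brun--Titchmarsh, only a proportion $O(1/\xi)$ of them have $P-1$ divisible by an odd prime factor of $p-1$. The others satisfy $(p-1,P-1)=2$, so that
\[ \lambda(pP)=\tfrac12(p-1)(P-1)\equiv a\bmod q . \]
Each product $pP$ arises at most twice. Summing on $p$ gives $\gg\alpha\xi x/\phi(q)\log x$ solutions not counted by $N_3(a)$. With \eqref{eq:three}, we conclude that
\[ N(a)-\frac N{\phi(q)}\gg\frac N{\phi(q)}\asymp\frac{x\log_3x}{\phi(q)\log x}. \]
Thus \eqref{eq:wud} fails, and Theorem \ref{thm:exact} is proved. Since $u=(\log x)^{1-o(1)}$ for these moduli, the last display also shows that the exponent $1-\eps$ in Theorem \ref{thm:large}(b) cannot be replaced by any number exceeding $1$. \qed

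\subsection{Proof of Proposition \ref{prop:fail}}
Here $\alpha\le(\log\xi)/\xi$. Apply \eqref{eq:mass} and \eqref{eq:small}, with $y=y_0$ and $X_0=\xi$, and use Mertens' theorem for $p\le\xi$. This gives $H\ll(\log\xi)(\log x)^\alpha\le\xi^{1-\eps}\log\xi$. Hence $N\asymp M=o(x/\log x)$. But there are $\gg\alpha x/\log x$ admissible primes in $(x/2,x]$, and they occupy at most $\phi_2(q)=\alpha\phi(q)$ classes mod $q$. So $N(a)\gg x/\phi(q)\log x$ for some $a$. \qed

\end{document}
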